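\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{res}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf E}
\newcommand{\pr}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Identifiability and minimax rates for L\'evy driven SDE's]
{Identifiability and minimax rates for discretely observed solutions to
L\'evy driven SDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solution to a dissipative non-linear SDE with additive L\'evy noise is
observed with a fixed time step. We prove that the observations determine both
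the drift and the whole law of the noise. In dimension one this holds for every
step. In higher dimensions it holds for asymptotically linear drifts, under a
sharp Nyquist condition on the linear part alone. For a known noise of stable
type with index $\alpha\in(0,2)$, we find the minimax rate of non-parametric
drift estimation in every dimension. The rate ceases to depend on $\alpha$ once
$\alpha\le1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the solution in $\R^d$ to the equation
\begin{equation}\label{sde}
dX_t=a(X_t)\,dt+dZ_t,
\end{equation}
where $Z$ is a L\'evy process and $a$ is a smooth dissipative vector field. The
process is recorded at the times $0,h,\dots,nh$, where $h>0$ is fixed and
$n\to\infty$. We study two questions. Do such data determine $a$ and the law of
$Z$? How fast can $a$ be estimated if no parametric form is assumed?

Ivanenko and Kulik \cite{IK} proved local asymptotic normality (LAN) for this
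model with $d=1$, a known pure jump noise and a scalar parameter in the drift.
They assume that the Fisher information is positive. Like identifiability, this
is a condition on the implicit transition kernel, and it is not a formality,
because different generators can have the same exponential at time $h$. This
effect is called \emph{aliasing}. It is well understood for linear equations
\cite{Ph,HSa} and does not occur within the class of reversible processes
\cite{HS}. With jumps, however, \eqref{sde} is in general not reversible even
for $d=1$, and the posterior consistency theorem for jump diffusions in
\cite{KSJ} is stated only up to aliasing. Non-parametric rates at a fixed step
are known for scalar diffusions \cite{GHR}, for reversible multidimensional
diffusions \cite{N,ABJN} and for L\'evy processes \cite{NR}; see \cite{JMV} for
Ornstein--Uhlenbeck processes. The non-parametric drift estimators for
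non-linear equations with jumps in \cite{Sch,Dex} need $h\to0$ or a continuous
record. To our knowledge, neither question has been answered for non-linear
equations with jumps.

We show that for $d=1$ one transition kernel determines the drift, the Gaussian
variance and the L\'evy measure. For $d\ge2$ the same is true for asymptotically
linear drifts whose linear part is not aliased, whatever the size of the
non-linear part. For a known noise of stable type and a drift of smoothness $s$,
the minimax rate is
\[
n^{-s/(2s+2\gamma-1)}\quad(d=1),\qquad n^{-s/(2s+2\gamma+d)}\quad(d\ge2),
\qquad \gamma=\max(\alpha,1).
\]
As a by-product, the information condition of \cite{IK} holds automatically.

The method has two parts. The first starts from the fact that the generator
commutes with the transition operator, which Hansen and Scheinkman \cite{HS}
used as a source of moment conditions. If two drifts give the same kernel with
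the same noise, their difference therefore generates a symmetry of that kernel.
We show that such a symmetry lies in a torus acting on $\R^d$, which makes it
very rigid. The second part separates the noise from the drift by sending the
starting point to infinity. A quantitative form of the first part gives the
upper bound for the risk. The lower bound needs a separate estimate of the
Fisher information: for a pure jump noise, different drifts give singular laws
on the path space, and no Girsanov formula is available.

Section \ref{s2} states the result on symmetries, and then the two main results
on identifiability and on rates. They are proved in Sections \ref{s3},
\ref{s4} and \ref{s5}, respectively.

\section{The main results}\label{s2}

\subsection{Symmetries of the transition kernel}
We write $\E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=\tfrac12\xi\cdot Q\xi+
\int\big(1-e^{i\xi\cdot u}+i\xi\cdot u\,1_{|u|\le1}\big)\mu(du).
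\]
A linear term is left out, since it can be included in $a$. The following
conditions are in force throughout.

\medskip
\textbf{H.} (i) $\int_{|u|>1}|u|^\beta\mu(du)<\infty$ for some $\beta\in(0,1]$.

(ii) Either $Q$ is positive definite, or $Q=0$ and the restriction of $\mu$ to
some set $\{0<|u|\le u_0\}$ has a positive $C^1$ density $m$, with
\[
|\nabla m(u)|\le C_0|u|^{-1}m(u),\qquad
\lim_{\eps\to0}\frac{\mu(|u|\ge\eps)}{\log(1/\eps)}=\infty .
\]

\textbf{A.} (i) $a\in C^3$, and its derivatives of orders $1,2,3$ are bounded.

(ii) $\limsup_{|x|\to\infty}|x|^{-2}a(x)\cdot\Sigma x<0$ for some positive
definite matrix $\Sigma$.
\medskip

For $d=1$ these conditions follow from those of \cite{IK}. Let $P_t$ be the
transition semigroup of $X$, and put $P=P_h$. By Lemmas \ref{ldens} and
\ref{lerg} below, $P$ has a positive continuous density and the observed chain
is ergodic. Hence an infinite sample determines $P$, and its law depends on the
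model only through $P$.

For a vector field $b$, $\nabla b$ denotes the Jacobian matrix. Let $\g$ be the
linear space of $C^1$ vector fields $b$ such that $\nabla b$ is bounded and
\[
P(b\cdot\nabla f)=b\cdot\nabla Pf,\qquad f\in C_c^\infty(\R^d).
\]

\begin{thm}\label{tsym}
Under \textbf{A} and \textbf{H} the following statements hold.
\begin{itemize}
\item[1.] If a drift $\wt a$ satisfies \textbf{A} and gives the same $P$ with
the same noise, then $\wt a-a\in\g$.
\item[2.] $\dim\g\le d(d-1)/2$. In particular, $\g=\{0\}$ for $d=1$.
\item[3.] If $b\in\g$ and $\nabla b(x)\to0$ as $|x|\to\infty$, then $b=0$.
\end{itemize}
\end{thm}

The bound on the dimension is attained for $a(x)=-x$ and a rotation invariant
noise.

\begin{res}\label{cinf}
Let $d=1$, and let the family $a_\theta$ and the noise satisfy the conditions
\textbf{A} and \textbf{H} of \cite{IK}. If
$\partial_\theta a_{\theta_0}\not\equiv0$, then the stationary Fisher
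information $\sigma^2(\theta_0)$ is positive. Consequently, by
\cite[Theorem 2]{IK}, the model is LAN at $\theta_0$.
\end{res}

\subsection{Identifiability of the drift and of the noise}
Objects related to a second model $(\wt a,\wt Z)$ carry a tilde.

\begin{thm}\label{tid}
Let $(a,Z)$ and $(\wt a,\wt Z)$ satisfy \textbf{A} and \textbf{H}. Assume one of
the following:
\begin{itemize}
\item[(a)] $d=1$;
\item[(b)] $\nabla a(x)\to A$ and $\nabla\wt a(x)\to\wt A$ as $|x|\to\infty$,
and every eigenvalue $\lambda$ of $A$ or $\wt A$ satisfies
$|\mathrm{Im}\,\lambda|<\pi/h$.
\end{itemize}
If $P_h=\wt P_h$, then $a=\wt a$, $Q=\wt Q$ and $\mu=\wt\mu$.
\end{thm}

\begin{rem}
The bound $\pi/h$ is sharp. Let $d=2$, let $Z$ be rotation invariant, and let
$x^\perp$ be $x$ turned by a right angle. Then the two drifts
$-x\pm(\pi/h)x^\perp$ give the same $P_h$; this is the classical example, cf.\
\cite{Ph}. On the other hand, (b) restricts the drift only at infinity. A vortex
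which makes exactly one turn per step on an arbitrarily large ball is still
identified.
\end{rem}

\subsection{Minimax rates for the drift}
Now let the noise be known and of stable type: \textbf{H} holds with $Q=0$, and
for some $\alpha\in(0,2)$ and $c,C>0$
\begin{equation}\label{stab}
c|u|^{-d-\alpha}\le m(u)\le C|u|^{-d-\alpha},\qquad 0<|u|\le u_0 .
\end{equation}
If $\alpha=1$, assume in addition that $\int_{\eps<|u|\le1}u\,\mu(du)$ is
bounded in $\eps$. With $\gamma=\max(\alpha,1)$ we then have
$|\psi(\xi)|\le C(1+|\xi|)^\gamma$. Isotropic stable processes and their
exponentially tempered versions are examples.

Fix an integer $s>d/2+5$, a closed ball $K$, a number $R>0$, and a drift
$a_*\in C^s$ which satisfies \textbf{A} and has bounded derivatives of orders
$1,\dots,s$. Put
\[
\cA=\{a_*+b:\ b\in C^s,\ \supp b\subset K,\ \|b\|_{C^s}\le R\}.
\]
Let $\Pi$ be the orthogonal projection of $L_2(\R^d;\R^d)$ onto the gradient
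fields, that is, the Fourier multiplier $\xi\xi^\top/|\xi|^2$. For $d=1$ it is
the identity.

\begin{thm}\label{trate}
Under these assumptions, for every $h>0$ and every starting point $x$, as
$n\to\infty$,
\begin{align}
\inf_{\hat a}\sup_{a\in\cA}\E_x^a\|\Pi(\hat a-a)\|_2^2
&\asymp n^{-2s/(2s+2\gamma-2+d)},\qquad d\ge1,\label{r1}\\
\inf_{\hat a}\sup_{a\in\cA}\E_x^a\|\hat a-a\|_2^2
&\asymp n^{-2s/(2s+2\gamma+d)},\qquad d\ge2.\label{r2}
\end{align}
The infima are taken over all estimators based on $X_0,X_h,\dots,X_{nh}$.
\end{thm}

\begin{rem}
A perturbation of the drift which oscillates on the scale $\delta$ is averaged
out by the noise in time $\delta^\alpha$, and by the motion along the drift in
time $\delta$. The faster mechanism determines the exponent $\gamma$. Theorem
\ref{trate} needs no smallness of $h$ or $R$ and no Nyquist condition. It does
use that the noise is known; rates for an unknown noise are not obtained here.
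\end{rem}

\section{Proof of Theorem \ref{tsym}}\label{s3}

In this section $a\in C^s$ has bounded derivatives of orders $1,\dots,s$, where
$s\ge3$; Theorem \ref{tsym} uses only $s=3$. We write $\la\cdot,\cdot\ra$ for
the pairing with respect to the Lebesgue measure, and a star for the
corresponding adjoint.

Since the noise is additive, \eqref{sde} is solved path by path. The solution
maps $\Phi_{r,t}$, $0\le r\le t\le h$, are diffeomorphisms, and the derivatives
of $\Phi_{r,t}^{\pm1}$ of orders $1,\dots,s$ are bounded by non-random
constants. We have
\[
P_tf=\E\,f\circ\Phi_{0,t},\qquad
P_t^*g=\E\big[(g\circ\Phi_{0,t}^{-1})\,|\det\nabla\Phi_{0,t}^{-1}|\big].
\]
Hence $P_t$ and $P_t^*$, $t\le h$, are uniformly bounded on $C_b^l$ and on the
Sobolev spaces $H^l$ for $0\le l\le s-1$, and are strongly continuous on $H^l$.

Let $\Lambda$ be the generator of $Z$, and $L=a\cdot\nabla+\Lambda$. For
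$f\in C_c^2$ the Kolmogorov equations $\partial_tP_tf=P_tLf=LP_tf$ hold. Take
a second drift $\wt a=a+b$ with the same noise, and put $\Delta=\wt P-P$.
Subtracting $PLf=LPf$ from $\wt P\wt Lf=\wt L\wt Pf$, we get for
$G\in C_c^\infty$ and $f\in C_c^2$
\begin{equation}\label{key}
\big\la G,\wt P(b\cdot\nabla f)-b\cdot\nabla\wt Pf\big\ra
=\la L^*G,\Delta f\ra-\la G,\Delta Lf\ra=:\cR(G,f).
\end{equation}
With $\Delta=0$ this proves statement 1. The other statements need three lemmas.

\begin{lem}\label{ldens}
For $t\in(0,h]$ there is a transition density $p_t(x,y)>0$ of class $C^{s-1}$ on
$\R^{2d}$. If $\partial$ is a partial derivative in $(x,y)$ of order $l\le s-1$
and $q\ge1$, then $|\partial p_t|\le CM_t(d+l)$ and
\begin{equation}\label{score}
\sup_x\int\Big|\frac{\partial p_t}{p_t}\Big|^qp_t\,dy+
\sup_y\int\Big|\frac{\partial p_t}{p_t}\Big|^qp_t\,dx\le CM_t(lq).
\end{equation}
Here $M_t(q)$ is finite and non-increasing in $t$, and under \eqref{stab}
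$M_t(q)\le Ct^{-q/\alpha}$. The bounds depend on $a$ only through the bounds on
its derivatives.
\end{lem}

\begin{proof}
As in the stratification method \cite{DLS}, we condition on all of the noise
except one smoothly distributed vector.

Let $Q=0$, and let $\omega$ be the probability density proportional to
$e^{-1/(1-|u|^2)}1_{|u|<1}$. Consider the shells
$S_j=\{2^{-j-1}<|u|\le2^{-j}\}$, $j\ge j_0$, where $2^{-j_0}\le\min(u_0,1)$. By
\textbf{H}(ii), $\sup m\le C\inf m$ on each connected component of $S_j$. Hence,
with $r_j=2^{-j-2}$ and suitable $u_j\in S_j$,
\[
\mu(du)\ge\sum_{j\ge j_0}c\mu(S_j)\,r_j^{-d}\omega\big((u-u_j)/r_j\big)\,du .
\]
Split the jumps of $Z$ accordingly, and give the mark $j$ to those which come
from the $j$-th term. Let $j_*$ be the least mark occurring on $[0,t]$, let
$\tau$ be the time of its first occurrence, and put $r=r_{j_*}$. Then
\[
\pr(j_*>j)=\exp\big(-ct\,\mu(2^{-j-1}<|u|\le2^{-j_0})\big).
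\]
So $M_t(q):=\E r^{-q}$ has the stated properties. The jump at $\tau$ equals
$u_{j_*}+r\zeta$, where $\zeta$ has the density $\omega$ conditionally on the
rest of the noise. If $X_0=x$, then $X_t=y$ is equivalent to
\[
r\zeta=\Psi(x,y):=\Phi_{\tau,t}^{-1}(y)-\Phi_{0,\tau-}(x)-u_{j_*}.
\]

Let $Q>0$. Put $t_1=\min(t,t_0)$ and $r=\sqrt{t_1}$, with a small constant
$t_0\le1$, and $M_t(q)=r^{-q}$. On $[0,t_1]$ write the Brownian part as a bridge
plus the linear function with the end value $r\zeta$. Now $\omega$ is the
$N(0,Q)$ density. The derivative of $X_{t_1}$ with respect to $r\zeta$ is the
average of the Jacobians of $\Phi_{v,t_1}$, $v\le t_1$, along the path, so it is
within $1/2$ of the identity. Thus $X_t=y$ is again equivalent to an equation
$r\zeta=\Psi(x,y)$.

In both cases $\Psi$ is a diffeomorphism in each variable. Its derivatives of
orders $1,\dots,s$, and the inverses of $\nabla_x\Psi$ and $\nabla_y\Psi$, are
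bounded by constants. Therefore
\[
p_t=\E\kappa,\qquad \kappa=r^{-d}\omega(\Psi/r)|\det\nabla_y\Psi|,\qquad
|\partial\kappa|\le Cr^{-l}W(\Psi/r)\kappa,
\]
where $W=\sum_{i\le s}|\nabla^i\omega|/\omega$. The function $W\omega$ is
bounded, which gives the smoothness and the uniform bound. By H\"older's
inequality,
\[
|\partial p_t|^q\le Cp_t^{q-1}\,\E\big[r^{-lq}W^q(\Psi/r)\kappa\big].
\]
Since $\int W^q\omega<\infty$, a change of variables in $y$ or in $x$ gives
\eqref{score}.

It remains to prove positivity. With positive probability $Z$ stays in any given
uniform neighbourhood of a continuous path starting at $0$. Indeed, the
compensated jumps smaller than $\eps$ form a martingale which tends to zero with
$\eps$. The rest of $Z$ is independent of it and can follow the path within
$O(\eps)$. If $Q>0$, it does so by the Brownian part alone. If $Q=0$, it uses
finitely many jumps of size between $\eps$ and $2\eps$, which are available in
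all directions. It follows that $P_{t/2}(x,\cdot)$ charges every non-empty open
set. The continuous function $p_{t/2}(\cdot,y)\ge0$ has the integral
$P^*_{t/2}1(y)>0$. By the Chapman--Kolmogorov equation, $p_t(x,y)>0$.
\end{proof}

If drifts converge locally uniformly, with common bounds on their derivatives,
then the transition probabilities converge weakly. By Lemma \ref{ldens} the
densities then converge in $C^{s-2}_{loc}$.

\begin{lem}\label{lerg}
The kernel $P$ has a unique invariant probability measure. Its density
$\varkappa$ is positive and belongs to $C_b^{s-1}$. If
$J(dx,dy)=\varkappa(x)p_h(x,y)\,dx\,dy$ and $|F|\le1$, then
\begin{equation}\label{var}
\E_x\Big|\frac1n\sum_{j=1}^nF(X_{h(j-1)},X_{hj})-\int F\,dJ\Big|^2
\le\frac{C(x)}n .
\end{equation}
The constants, and positive lower bounds for $\varkappa$ on compact sets, can be
chosen uniformly over $a\in\cA$.
\end{lem}

\begin{proof}
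For $V(x)=(1+x\cdot\Sigma x)^{\beta/2}$ the function $\Lambda V$ is bounded.
Hence $LV\le-cV+C$ and $PV\le e^{-ch}V+C$. Also, $p_h$ is bounded below on
compact sets. Harris' theorem \cite{HM} gives uniqueness and
\[
\|P^j(x,\cdot)-\varkappa\|_{TV}\le CV(x)\varrho^j,\qquad\varrho<1,
\]
with constants depending only on these two bounds. The closure $\bar\cA$ of
$\cA$ under uniform convergence is compact, and its elements are of class
$C^{s-1}$ and satisfy \textbf{A}. So both bounds are uniform over $\cA$.

By the Markov property, the expected product of the centred $i$-th and $j$-th
terms in \eqref{var} is at most $CV(x)\varrho^{|i-j|}$ in modulus. This proves
\eqref{var}. The other claims follow from
$\varkappa(y)=\int\varkappa(x)p_h(x,y)\,dx$ and $\int V\varkappa\le C$.
\end{proof}

\begin{lem}\label{ljet}
Let $x,y,v\in\R^d$ and $v_0\in\R$.
\begin{itemize}
\item[(i)] If $v\cdot\nabla_xp_h(x,\cdot)\equiv0$, then $v=0$.
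\item[(ii)] If $(v_0+v\cdot\nabla_y)p_h(\cdot,y)\equiv0$, then $v_0=0$ and
$v=0$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that $P_t$ and $P_t^*$ are injective on $H^1$, by the logarithmic
convexity method of \cite{AN}.

If $Q=0$, choose a positive $C^1$ function $\bar m$ on $\R^d\setminus\{0\}$
which equals $m$ near $0$ and $|u|^{-d-1}$ near infinity, and put
$\bar\mu(du)=\bar m(u)du$. If $Q>0$, let $\bar\mu$ be the restriction of $\mu$
to the unit ball. With $D_uf=f(\cdot+u)-f$, define the quadratic form
\[
\cE(f)=\tfrac12\la\nabla f,Q\nabla f\ra+\tfrac12\int\|D_uf\|_2^2\,\bar\mu(du)
=\la\mathsf Sf,f\ra .
\]
Here $\mathsf S$ is a Fourier multiplier whose symbol differs from
$\mathrm{Re}\,\psi$ by a bounded function. We claim that for $f\in C_c^\infty$
\begin{equation}\label{comm}
|\la\mathsf Sf,a\cdot\nabla f\ra|+|\la\mathsf Sf,f\dv a\ra|
\le C\big(\cE(f)+\|f\|_2^2\big).
\end{equation}
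Since $\dv a$ is bounded and Lipschitz, $\cE(f\dv a)\le C(\cE(f)+\|f\|_2^2)$.
This bounds the second term. If $Q>0$, the bound for the first term follows from
\[
D_u(a\cdot\nabla f)=a\cdot\nabla D_uf+(D_ua)\cdot\nabla f(\cdot+u),
\]
its analogue for partial derivatives, integration by parts, and
$\|D_uf\|_2\le|u|\|\nabla f\|_2$. If $Q=0$, then
$\cE(f)=\frac12\iint(f(x)-f(y))^2\bar m(x-y)\,dx\,dy$. Let $\phi_t$ be the flow
of $a$. By \textbf{H}(ii), $|\partial_t\log\bar m(\phi_tx-\phi_ty)|\le C$. A
change of variables gives
$e^{-C|t|}\cE(f)\le\cE(f\circ\phi_t)\le e^{C|t|}\cE(f)$, and we differentiate at
$t=0$. This proves \eqref{comm}. By truncation and mollification, it extends to
all $f\in H^2$ with $a\cdot\nabla f\in L_2$.

Both $L$ and $L^*$ have the form $-\mathsf S+\mathsf K+\mathsf B$, where
$\mathsf B$ is bounded on $L_2$ and
\[
\mathsf K=\pm\big(a\cdot\nabla+\tfrac12\dv a-i\,\mathrm{Im}\,\psi(-i\nabla)\big)
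\]
is antisymmetric. The last term of $\mathsf K$ commutes with $\mathsf S$, so
$|\la\mathsf Sf,\mathsf Kf\ra|$ obeys the bound \eqref{comm}. Let
$0\ne f\in C_c^\infty$, and let $f_t$ be $P_tf$ or $P_t^*f$. Then $t\mapsto f_t$
is $C^1$ in $H^2$, and the Kolmogorov equation shows that
$a\cdot\nabla f_t\in L_2$. As long as $f_t\neq0$, put
$\lambda_t=\cE(f_t)/\|f_t\|_2^2$. Then
\begin{align*}
\tfrac12\|f_t\|_2^2\,\lambda_t'
&=-\|(\mathsf S-\lambda_t)f_t\|_2^2+\la\mathsf Sf_t,\mathsf Kf_t\ra
+\la(\mathsf S-\lambda_t)f_t,\mathsf Bf_t\ra\\
&\le C(1+\lambda_t)\|f_t\|_2^2,
\end{align*}
and $(\log\|f_t\|_2)'\ge-\lambda_t-C$. By Gronwall's lemma,
\[
\|f_t\|_2\ge\|f\|_2\exp\big(-C-C\cE(f)/\|f\|_2^2\big),\qquad t\le h .
\]
This inequality extends by density to $0\neq f\in H^1$, and injectivity follows.

To prove (i), put $g_t=v\cdot\nabla_xp_t(x,\cdot)$. By Lemma \ref{ldens}, $g_t$
and $\nabla g_t$ are bounded and integrable, so $g_t\in H^1$. Since
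$P^*_{h-t}g_t=g_h=0$, we get $g_t=0$. Thus $v\cdot\nabla P_tf(x)=0$ for all
$f\in C_c^\infty$. Letting $t\to0$ gives $v=0$. In (ii) the same argument, with
$P_{h-t}$ in place of $P^*_{h-t}$, gives $(v_0+v\cdot\nabla)P_t^*f(y)=0$, and we
again let $t\to0$.
\end{proof}

We use two classical facts about transformation groups.
\begin{itemize}
\item[(T1)] A compact group which acts continuously and effectively on $\R^d$ by
$C^1$ diffeomorphisms is a Lie group, and the action is $C^1$. Near a fixed
point the action is linear in suitable $C^1$ coordinates \cite[Chapter V]{MZ}.
\item[(T2)] For a torus acting in this way, the set of fixed points is a closed
submanifold with the integral homology of a point. In particular, it is
non-empty and connected \cite[Sections III.10, IV.1]{Br}.
\end{itemize}

\emph{Step 1: invariant compact sets.}
Let $b\in\g$, and let $\varphi_r$, $r\in\R$, be its flow. The identity defining
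$\g$ extends to $f\in C_c^1$. It shows that the derivative in $r$ of
$P(f\circ\varphi_r)(\varphi_{-r}x)$ is zero. Hence
\begin{equation}\label{equiv}
(Pf)\circ\varphi_r=P(f\circ\varphi_r),
\end{equation}
first for $f\in C_c^1$ and then for all bounded Borel $f$. By uniqueness,
$\varphi_r$ preserves the invariant measure. It therefore preserves the function
\[
x\mapsto\int\min\big(p_h(x,y),\varkappa(y)\big)\,dy .
\]
This function is continuous and positive. It vanishes at infinity, because
$|\Phi_{0,h}(x)|\to\infty$ as $|x|\to\infty$. Its upper level sets are compact,
are invariant under the flows of all $b\in\g$, and every compact set lies in one
of them.

\emph{Step 2: the torus.}
Let $U$ be one of these sets. By Lemma \ref{ljet}(i) and compactness, there are
$f_1,\dots,f_N\in C_c^\infty$ such that $F=(Pf_1,\dots,Pf_N)$ has an injective
differential on $U$. By \eqref{equiv} and \eqref{score}, the first two
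derivatives of $F\circ\varphi_r$ are bounded uniformly in $r$. On $U$ we have
\[
\nabla\varphi_r=\big[(\nabla F^\top\nabla F)^{-1}\nabla F^\top\big](\varphi_r)\,
\nabla(F\circ\varphi_r).
\]
Hence the family $\{\varphi_r\}$ is bounded in $C^2_{loc}$. Its closure $T$ in
$C^1_{loc}$ is a compact connected abelian group of diffeomorphisms. By (T1),
$T$ is a torus.

If $b(x)=0$ and $\nabla b(x)=0$, then $T$ fixes $x$ and acts trivially on the
tangent space. By (T1) it acts trivially near $x$. The set of such points is
thus open and closed, and so
\begin{equation}\label{onejet}
b(x)=0,\ \nabla b(x)=0\ \text{ for some }x\quad\Longrightarrow\quad b=0 .
\end{equation}

\emph{Step 3: proof of statement 2.}
Take $U$ as above with a non-empty interior. The function $V=P1_U$ is $C^2$, is
positive and vanishes at infinity. So $\nabla V(x_0)\ne0$ at some point $x_0$.
Let $E=\nabla V(x_0)^\perp$. By \eqref{equiv}, $V$ is invariant under the flow
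of every $b\in\g$, and hence $b(x_0)\in E$.

Suppose that $b(x_0)=0$, and put $M=\nabla b(x_0)$. The matrices
$e^{rM}=\nabla\varphi_r(x_0)$ are bounded in $r\in\R$. The invariance of $V$
shows that the range of $M$ lies in $E$. If $M|_E$ is symmetric, then
boundedness forces $M|_E=0$. Then $M^2=0$, boundedness gives $M=0$, and $b=0$ by
\eqref{onejet}. So a field in $\g$ vanishing at $x_0$ is determined by the
antisymmetric part of $M|_E$. Therefore
\[
\dim\g\le(d-1)+\tfrac12(d-1)(d-2)=\tfrac12d(d-1).
\]

\emph{Step 4: proof of statement 3.}
Let $0\neq b\in\g$. By (T2), the fixed set $F_0$ of $T$ is non-empty. By
\eqref{onejet}, $T$ acts non-trivially on the tangent space at a point of $F_0$.
So it rotates some plane there by a non-trivial character. Let $T_1$ be the
identity component of the kernel of this character, and let $F_1$ be the fixed
set of $T_1$. By (T1) and (T2), $F_0\subset F_1$ are connected manifolds and
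$\dim F_1\ge\dim F_0+2$.

A compact manifold without boundary has non-zero top homology modulo $2$. By
(T2), $F_1$ is therefore unbounded, and so is its dense subset
$F_1\setminus F_0$. Since $T/T_1$ is a circle, there is $r_0>0$ such that
$\varphi_{r_0}$ is the identity on $F_1$. By Step 1, outside every compact set
there is thus a non-constant orbit of period $r_0$.

We finish as in Yorke's bound for periods \cite{Y}. Along such an orbit,
$w(r)=b(\varphi_rx)$ satisfies $w'=\nabla b(\varphi_rx)w$, $w(0)\ne0$ and
$\int_0^{r_0}w\,dr=0$. If $\|\nabla b\|\le\eps$ on the orbit, then
$|w(r)-w(0)|\le(e^{\eps r_0}-1)|w(0)|$ for $0\le r\le r_0$. This is impossible
when $e^{\eps r_0}<2$. Hence $\nabla b$ does not vanish at infinity. \qed

\begin{proof}[Proof of Corollary \ref{cinf}]
In \cite[Section 2]{IK} the function $\theta\mapsto\sqrt{p_h^\theta(x,\cdot)}$
is differentiable in $L_2$, with a derivative $q(x,\cdot)$ at $\theta_0$, and
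$\sigma^2(\theta_0)=4\int\|q(x,\cdot)\|_2^2\,\varkappa(x)dx$. Suppose that
$\sigma^2(\theta_0)=0$, and take $a=a_{\theta_0}$, $\wt a=a_\theta$ in
\eqref{key}. Since $\varkappa>0$, we have $\Delta f(x)=o(\theta-\theta_0)$ for
a.e.\ $x$ and every bounded $f$.

The conditions of \cite{IK} include $|\partial_\theta a_\theta(x)|\le C(1+|x|)$
and $\int_{|u|>1}|u|\mu(du)<\infty$. Hence
$|\Delta f(x)|\le C|\theta-\theta_0|\|f'\|_\infty(1+|x|)$ by Gronwall's lemma,
and $(1+|x|)L^*G$ is integrable. By dominated convergence,
$\cR(G,f)=o(\theta-\theta_0)$ for $G,f\in C_c^\infty$. Dividing \eqref{key} by
$\theta-\theta_0$ and passing to the limit, we get
$\partial_\theta a_{\theta_0}\in\g=\{0\}$.
\end{proof}

\section{Proof of Theorem \ref{tid}}\label{s4}

It is enough to show that $\wt\psi-\psi$ is a linear function. Indeed, then
$Q=\wt Q$ and $\mu=\wt\mu$ by the uniqueness of the L\'evy--Khinchin
representation, and Theorem \ref{tsym} gives $a=\wt a$ in both cases.

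Let $X^x$ be the solution to \eqref{sde} starting at $x$, and let $\phi_t$ be
the flow of $a$. We use the following observation. Suppose that $P_t=\wt P_t$,
and that $X_t^{x_n}-\phi_t(x_n)$ and $\wt X_t^{x_n}-\wt\phi_t(x_n)$ both
converge in law. Then, by tightness, $\phi_t(x_n)-\wt\phi_t(x_n)$ is bounded,
and the two limit laws differ by a shift.

\subsection{Case (a)}
Put $v=-a$. By \textbf{A}, there is a sequence $R_n\to\infty$ such that
$v(R_nx)/R_n\to w(x)$ locally uniformly on $(0,\infty)$. The limit $w$ is
Lipschitz and $cx\le w(x)\le Cx$. Passing to a subsequence, we define $\wt w$
from $\wt a$ in the same way. Let $\varphi_t$ be the flow of $-w$ on
$(0,\infty)$. Then $\phi_t(R_nx)/R_n\to\varphi_t(x)$.

\begin{lem}\label{linf}
For all $x,t>0$, almost surely,
\[
X_t^{R_nx}-\phi_t(R_nx)\to w(\varphi_tx)\int_0^t\frac{dZ_r}{w(\varphi_rx)} .
\]
\end{lem}

\begin{proof}
Both sides are Lipschitz functions of the path $Z$ in the uniform norm, with a
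constant independent of $n$. For the left side this is Gronwall's lemma, and for
the right side it follows by integration by parts. So we may take $Z$ to be a
step function. Let $\Theta$ be a primitive of $1/v$ near $+\infty$. Then
$\Theta(X_r)+r$ is constant between the jumps, and so
\[
\Theta(X_t)-\Theta(\phi_t(R_nx))
=\sum_{r\le t}\big(\Theta(X_r)-\Theta(X_{r-})\big).
\]
Multiply by $R_n$, and note that $R_n/v\to1/w(\varphi_rx)$ uniformly within any
bounded distance from $\phi_r(R_nx)$.
\end{proof}

Apply the observation above with $t=jh$, $j\ge1$. It gives
$\varphi_h=\wt\varphi_h$. With $y=\varphi_{jh}(x)$, the limit in Lemma
\ref{linf} has the characteristic exponent
\[
\int_y^x\psi\Big(\frac{\xi w(y)}{w(z)}\Big)\frac{dz}{w(z)} ,
\]
and the same expression with tildes differs from it by an imaginary linear
function of $\xi$. Fix $y$ and let $j\to\infty$, so that $x\to\infty$. The
integrals converge, since $|\psi(\xi)|\le C|\xi|^\beta$ for $|\xi|\le1$. With
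$\rho=\wt w/w$ we obtain
\begin{equation}\label{HH}
H(y,\xi)-\wt H(y,\rho(y)\xi)=ic(y)\xi,\qquad
H(y,\xi):=\int_y^\infty\psi\Big(\frac{\xi}{w(z)}\Big)\frac{dz}{w(z)},
\end{equation}
where $c(y)$ is real.

We show that $\rho\equiv1$. Fix a probability density
$\chi\in C_c^\infty(0,\infty)$, and put
$\psi_0(\xi)=\int\mathrm{Re}\,\psi(\lambda\xi)\chi(\lambda)\,d\lambda$ for
$\xi>0$. This function is smooth and positive, and
$\psi_0(\xi)+\xi|\psi_0'(\xi)|\le C\xi^\beta$ for $\xi\le1$. Define $H_0$ like
$H$, with $\psi_0$ in place of $\psi$, and do the same for the second model.
Then $H_0,\wt H_0\in C^1((0,\infty)^2)$, and by \eqref{HH}
\begin{equation}\label{H0}
H_0(y,\xi)=\wt H_0(y,\rho(y)\xi).
\end{equation}
For each $y$ the function $\wt H_0(y,\cdot)$ is positive and tends to $0$ at
$0$. So its derivative is non-zero somewhere. Since $\rho$ is continuous, the
implicit function theorem applied to \eqref{H0} shows that $\rho\in C^1$.

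We have $\varphi_h'(x)=w(\varphi_hx)/w(x)$, and likewise with tildes. Hence
$\varphi_h=\wt\varphi_h$ implies $\rho\circ\varphi_h=\rho$. Therefore $\rho$
attains its maximum and its minimum on $(0,\infty)$. At either point $y$ we have
$\rho'(y)=0$, and differentiation of \eqref{H0} in $y$ gives
\[
\frac{\psi_0(\xi/w(y))}{w(y)}=\frac{\wt\psi_0(\xi/w(y))}{\wt w(y)},\quad\xi>0;
\qquad\text{that is,}\quad \wt\psi_0=\rho(y)\psi_0 .
\]
So the maximum equals the minimum, and $\rho$ is constant. Then
$\varphi_h=\wt\varphi_h=\varphi_{\rho h}$, which forces $\rho=1$.

Now $w=\wt w$. Differentiating \eqref{HH} in $y$, we see that $\wt\psi-\psi$ is
linear. \qed

\subsection{Case (b)}
By \textbf{A}(ii), the eigenvalues of $A$ have negative real parts. The process
$Y_t=X_t^x-\phi_t(x)$ satisfies
\[
Y_t=Z_t+\int_0^tM_rY_r\,dr,\qquad
M_r=\int_0^1\nabla a(\phi_r(x)+\lambda Y_r)\,d\lambda .
\]
For each path, $Y$ is bounded on $[0,h]$ uniformly in $x$. So $M_r\to A$
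uniformly as $|x|\to\infty$, and $Y_h\to\int_0^he^{(h-r)A}dZ_r$. Moreover,
$\phi_h(\lambda x)/\lambda\to e^{hA}x$ as $\lambda\to\infty$.

The observation above first gives $e^{hA}=e^{h\wt A}$. Both $hA$ and $h\wt A$
are the principal logarithm of this matrix, so $A=\wt A$. It then shows that for
$\eta=\wt\psi-\psi$ the function $\xi\mapsto\int_0^h\eta(e^{rA^\top}\xi)\,dr$ is
linear. Replace $\xi$ by $e^{tA^\top}\xi$ and differentiate at $t=0$. We find
that $\eta(e^{hA^\top}\xi)-\eta(\xi)$ is linear. By iteration,
$\eta(e^{jhA^\top}\xi)-\eta(\xi)$ is linear for every $j$. As $j\to\infty$, the
first term tends to $\eta(0)=0$. Hence $\eta$ is linear. \qed

\section{Proof of Theorem \ref{trate}}\label{s5}

All constants in this section are uniform over $\cA$ and over $\delta\in(0,1]$.

\subsection{The upper bound}
Put $k=\lfloor d/2\rfloor+1$, so that $s\ge k+5$. Write
$\la\xi\ra=(1+|\xi|^2)^{1/2}$, and define
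\[
\|f\|_{r,\delta}=\big\|\la\xi\ra^r\la\delta\xi\ra^k\hat f\,\big\|_2,\qquad
\|f\|_\delta'=\big\|\la\xi\ra^{-\gamma}\la\delta\xi\ra^{-k}\hat f\,\big\|_2 .
\]
The second norm is dual to $\|\cdot\|_{\gamma,\delta}$. The first is equivalent
to $\|f\|_{H^r}+\delta^k\|f\|_{H^{r+k}}$. Hence for $0\le r\le2$ the operators
$P_t$, $t\le h$, and multiplication by a function from $C_b^{k+2}$ are bounded
in $\|\cdot\|_{r,\delta}$. For a finite signed measure $\nu$ on $\R^{2d}$ put
\[
[\nu]_\delta^2=\iint|\hat\nu(\xi,\eta)|^2\la\xi\ra^{-2k}\la\delta\eta\ra^{-2k}
\,d\xi\,d\eta+\int|\hat\nu(\xi,0)|^2\la\xi\ra^{-2k}d\xi .
\]
For $a,\wt a\in\cA$ and $b=\wt a-a$, with $J_a$ as in Lemma \ref{lerg}, let
\[
N=\|b\|'_\delta+\|\dv b\|'_\delta,\qquad D=[J_{\wt a}-J_a]_\delta .
\]
Our goal is the stability estimate $N\le CD$. We first bound the right side of
\eqref{key}.

\begin{lem}\label{lrem}
For every $G\in C_c^\infty$, every ball and every $\eps>0$ there is $C_\eps$
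such that, for all $f\in C_c^{k+2}$ supported in that ball,
\[
|\cR(G,f)|\le(\eps N+C_\eps D)\|f\|_{\gamma,\delta}.
\]
\end{lem}

\begin{proof}
Let $g\in C_c^k$ be supported in a fixed ball, and let $f\in H^k$. Then
\[
\la g,\Delta f\ra=\iint\frac{g(x)}{\varkappa(x)}f(y)\,d(J_{\wt a}-J_a)
-\Big\la\frac g\varkappa\,\wt Pf,\ \wt\varkappa-\varkappa\Big\ra .
\]
By Lemma \ref{ldens}, the derivatives of $\wt p_h(x,y)$ are bounded in
$L_2(dy)$, so
\begin{equation}\label{smooth}
\|\wt Pf\|_{C^{s-1}}\le C\|f\|_2 .
\end{equation}
Lemma \ref{lerg} and Parseval's identity now give
\begin{equation}\label{D1}
|\la g,\Delta f\ra|\le C\|g\|_{C^k}\,D\,\|f\|_{0,\delta},
\end{equation}
where $C$ depends on the ball.

Next, $b$ is bounded, so It\^o's formula for $P_{h-t}f(\wt X_t)$ gives Duhamel's
formula
\begin{equation}\label{duh}
\Delta f=\int_0^h\wt P_t(b\cdot\nabla P_{h-t}f)\,dt,\qquad f\in C_c^2 .
\end{equation}
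For $g\in L_1\cap C_b^{k+3}$, $g_t=\wt P_t^*g$ and $f\in C_c^{k+2}$ it follows
that
\begin{equation}\label{D2}
|\la g,\Delta f\ra|
=\Big|\int_0^h\la g_t\dv b+b\cdot\nabla g_t,P_{h-t}f\ra\,dt\Big|
\le C\|g\|_{C^{k+3}}\,N\,\|f\|_{\gamma,\delta}.
\end{equation}

Let $\chi$ be a smooth cut-off function equal to $1$ on a large ball. Then
$(1-\chi)L^*G=(1-\chi)\Lambda^*G$. This function is integrable. Its $C^{k+3}$
norm can be made arbitrarily small, because $\Lambda^*G$ and all its derivatives
vanish at infinity. Apply \eqref{D2} to it, and apply \eqref{D1} to
$\la\chi L^*G,\Delta f\ra$ and $\la G,\Delta Lf\ra$. It remains to note that
$\|Lf\|_{0,\delta}\le C\|f\|_{\gamma,\delta}$, because
$|\psi(\xi)|\le C\la\xi\ra^\gamma$, $\gamma\ge1$, and $f$ is supported in a
fixed ball.
\end{proof}

\begin{lem}\label{lstab}
There are $\delta_0>0$ and $C$ such that $N\le CD$ for all $a,\wt a\in\cA$ and
$\delta\le\delta_0$.
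\end{lem}

\begin{proof}
We use several solutions with independent first order jets, in the spirit of
\cite{ABJN}. A compact error term is then removed by uniqueness, as is usual in
inverse problems; see e.g.\ \cite{SU}.

With $u_G=\wt P^*G$, identity \eqref{key} reads
\begin{equation}\label{key2}
-\la\dv(bu_G),f\ra=\la b,G\nabla\wt Pf\ra+\cR(G,f).
\end{equation}
Let $K'$ be a closed ball containing $K$ in its interior. For each
$\wt a\in\bar\cA$ and $y\in K'$, the vectors $(u_G,\nabla u_G)(y)$,
$G\in C_c^\infty$, span $\R^{1+d}$ by Lemma \ref{ljet}(ii). They depend
continuously on $(\wt a,y)$. By compactness, there are finitely many $G_i$ such
that, with $u_i=u_{G_i}$ and $w_i=(u_i,\nabla u_i)$, the matrix
$W=\sum_iw_iw_i^\top$ is uniformly positive definite on $\bar\cA\times K'$.

Take a smooth $\chi$ supported in the interior of $K'$ and equal to $1$ near
$K$. For $F\in C_c^\infty(\R^d;\R^{1+d})$ put $f_i=\chi\,w_i\cdot W^{-1}F$. Then
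$\sum_if_iw_i=\chi F$ and $\|f_i\|_{\gamma,\delta}\le C\|F\|_{\gamma,\delta}$.
Since $\dv(bu_i)=w_i\cdot(\dv b,b)$, we have
\[
\la(\dv b,b),F\ra=\sum_i\la\dv(bu_i),f_i\ra .
\]
By \eqref{smooth}, $\|G_i\nabla\wt Pf_i\|_{H^{k+3}}\le C\|f_i\|_2$. Insert
\eqref{key2}, use Lemma \ref{lrem} with a small $\eps$, and take the supremum
over $\|F\|_{\gamma,\delta}\le1$. This gives
\begin{equation}\label{fred}
N\le C\big(D+\|b\|_{H^{-k-3}}\big).
\end{equation}

Suppose that the lemma is false. Then there are $a_n,\wt a_n\in\cA$ and
$\delta_n\to0$ with $N_n>0$ and $D_n/N_n\to0$. The fields $b_n/N_n$ are
supported in $K$ and bounded in $H^{-k-2}$. Along a subsequence they converge to
some $b_\infty$, weakly in $H^{-k-2}$ and strongly in $H^{-k-3}$, and
$\wt a_n\to\wt a\in\bar\cA$. By \eqref{fred}, $b_\infty\ne0$. Since
$\delta_n\to0$, Fatou's lemma gives $b_\infty\in H^{-\gamma}\subset H^{-2}$.

Fix $G,f\in C_c^\infty$ and divide \eqref{key2} by $N_n$. The last term tends to
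zero by Lemma \ref{lrem}. The test fields $(\wt P_n^*G)\nabla f$ and
$G\nabla\wt P_nf$ converge uniformly and are bounded in $C^{k+3}$, so they
converge in $H^{k+2}$. For the limit drift $\wt a$ we obtain
\begin{equation}\label{lim}
\la b_\infty,u_G\nabla f\ra=\la b_\infty,G\nabla\wt Pf\ra .
\end{equation}
Thus $\dv(b_\infty u_G)$ is the function
$y\mapsto-\la b_\infty,G\nabla_x\wt p_h(\cdot,y)\ra$. It is of class $C^1$,
because $b_\infty\in H^{-2}$ and $\wt p_h\in C^4$. In the interior of $K'$ we
have $w_i\in C^3$ and
\[
(\dv b_\infty,b_\infty)=W^{-1}\sum_iw_i\dv(b_\infty u_i).
\]
Hence $b_\infty\in C_c^1$. Now \eqref{lim} says that $b_\infty$ belongs to the
space $\g$ of the drift $\wt a$. By statement 3 of Theorem \ref{tsym},
$b_\infty=0$, which is a contradiction.
\end{proof}

We can now define the estimator. Let $J^{(n)}$ be the empirical measure of the
pairs $(X_{h(j-1)},X_{hj})$, $j\le n$. Applying \eqref{var} to exponential
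functions and using $2k>d$, we get
\[
\E_x^a[J^{(n)}-J_a]_\delta^2\le Cn^{-1}\delta^{-d}.
\]
Fix a sequence in $\cA$ whose measures are dense in $\{J_a:a\in\cA\}$ for the
norm $[\,\cdot\,]_\delta$. Let $\hat a$ be its first element which minimizes
$[J^{(n)}-J_{\hat a}]_\delta$ up to $1/n$. Then
$\E_x^a[J_{\hat a}-J_a]_\delta^2\le Cn^{-1}\delta^{-d}$.

For $b=\hat a-a$ we have $\|b\|_{H^s}\le C$ and
$\la\xi\ra|\widehat{\Pi b}|\le|\hat b|+|\widehat{\dv b}|$. Splitting the
frequencies at $|\xi|=1/\delta$ gives
\[
\|b\|_2\le C(\delta^{-\gamma}N+\delta^s),\qquad
\|\Pi b\|_2\le C(\delta^{1-\gamma}N+\delta^s).
\]
By Lemma \ref{lstab}, $\E_x^aN^2\le Cn^{-1}\delta^{-d}$. The upper bounds in
\eqref{r1} and \eqref{r2} follow with the respective choices
\begin{equation}\label{delta}
\delta=n^{-1/(2s+2\gamma-2+d)},\qquad \delta=n^{-1/(2s+2\gamma+d)} .
\end{equation}

\subsection{The lower bound}
For $a\in\cA$ and a function $F(x,y)$ put
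\[
\|F\|_a^2=\iint\frac{F^2(x,y)}{p_h(x,y)}\,dx\,dy .
\]
Let $c_0=\int_{|u|\le1}u\,\mu(du)$ if $\alpha<1$, and $c_0=0$ otherwise. Let $B$
be a ball with centre $z_0$ and radius $\delta$. Let $e$ be a vector such that
$|e|\le C$ and $|a-c_0-e|\le C\delta$ on $B$. Fix a smooth function $\vartheta$
supported in the unit ball, and put
\[
\vartheta_j(z)=\big((e\cdot\nabla)^j\vartheta\big)\Big(\frac{z-z_0}\delta\Big),
\qquad\text{so that}\quad\vartheta_{j+1}=\delta\,e\cdot\nabla\vartheta_j .
\]
For multi-indices $i,l$ write $U_t(z)=\partial_z^ip_t(x,z)$ and
$V_t(z)=\partial_z^lp_{h-t}(z,y)$. The next lemma measures the averaging of an
oscillating perturbation.

\begin{lem}\label{losc}
Let either $I=(0,h/2)$, $i=0$, $|l|\le1$, or $I=(h/2,h)$, $|i|\le1$, $l=0$. Then
\[
\Big\|\int_I\la\vartheta_3,U_tV_t\ra\,dt\Big\|_a\le C\delta^{\gamma+d/2}.
\]
\end{lem}

\begin{proof}
Let $|f|\le1_B$, and let $i',l'$ be multi-indices of order at most $s-1$. By the
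Cauchy inequality and the Chapman--Kolmogorov equation,
\[
\la f,\partial^{i'}p_t\,\partial^{l'}p_{h-t}\ra^2\le p_h(x,y)
\int_B\frac{(\partial_z^{i'}p_t(x,z))^2}{p_t(x,z)}\,
\frac{(\partial_z^{l'}p_{h-t}(z,y))^2}{p_{h-t}(z,y)}\,dz .
\]
Hence \eqref{score} gives
\begin{equation}\label{basic}
\big\|\la f,\partial^{i'}p_t\,\partial^{l'}p_{h-t}\ra\big\|_a
\le C\delta^{d/2}\,t^{-|i'|/\alpha}(h-t)^{-|l'|/\alpha}.
\end{equation}
Put $\tau=\min(t,h-t)$. In $U_tV_t$, $t\in I$, the derivative falls on the
factor whose time is at least $h/2$, so it costs only a constant.

\emph{The case $\alpha\ge1$.} Apply \eqref{basic} directly, or after three
integrations by parts. This gives
\[
\|\la\vartheta_3,U_tV_t\ra\|_a\le C\delta^{d/2}\min(1,\delta^3\tau^{-3/\alpha}).
\]
The integral of the right side over $I$ is at most $C\delta^{\alpha+d/2}$.

\emph{The case $\alpha<1$.} Here
$Lf=(a-c_0)\cdot\nabla f+\int(f(\cdot+u)-f)\mu(du)$. By Lemma \ref{ldens}, the
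densities solve the Kolmogorov equations classically. So
$\partial_tU_t=L^*U_t$ and $\partial_tV_t=-LV_t$, up to the additional terms
$-\dv((\partial^ia)p_t)$ if $|i|=1$, and $-(\partial^la)\cdot\nabla p_{h-t}$ if
$|l|=1$. Write $O(\delta^{d/2})$ for terms whose norm $\|\cdot\|_a$ is of this
order uniformly in $t\in I$. By \eqref{basic},
\begin{align*}
\frac d{dt}\la\vartheta_2,U_tV_t\ra
&=\la U_t,L(\vartheta_2V_t)-\vartheta_2LV_t\ra+O(\delta^{d/2})\\
&=\delta^{-1}\la\vartheta_3,U_tV_t\ra+\Gamma_t+O(\delta^{d/2}),
\end{align*}
where we used $|(a-c_0-e)\cdot\nabla\vartheta_2|\le C1_B$, and
\[
\Gamma_t=\iint\big(\vartheta_2(z+u)-\vartheta_2(z)\big)U_t(z)V_t(z+u)
\,dz\,\mu(du).
\]
Also $\la\vartheta_2,U_tV_t\ra=O(\delta^{d/2})$. By Fatou's lemma, it is thus
enough to prove that $\|\int_{I'}\Gamma_t\,dt\|_a\le C\delta^{d/2}$ uniformly
over compact intervals $I'\subset I$.

Split $I'$ into $I_0=\{\tau\le\delta^\alpha\}$ and
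$I_j=\{2^{j-1}\delta^\alpha<\tau\le2^j\delta^\alpha\}$, $j\ge1$. For $j\ge1$
write $\vartheta_2=\delta e\cdot\nabla\vartheta_1$ and integrate by parts in
$z$. For every $j\ge0$ and $t\in I_j$ we get
\[
\Gamma_t=\iint\big(f(z+u)-f(z)\big)\,\Xi_t(x,z,z+u,y)\,
p_t(x,z)\,p_{h-t}(z+u,y)\,dz\,\mu(du).
\]
Here $f$ is $\vartheta_2$ or $\vartheta_1$, and by \eqref{score}, for all
$z,z'$,
\begin{equation}\label{four}
\iint\Xi_t^4(x,z,z',y)\,p_t(x,z)\,p_{h-t}(z',y)\,dx\,dy\le C2^{-4j/\alpha}.
\end{equation}
By the Mecke formula \cite[Theorem 4.1]{LP}, $p_h^{-1}\int_{I_j}\Gamma_t\,dt$ is
the conditional expectation, given $X_0=x$ and $X_h=y$, of the sum over jumps
\[
\sum_{t\in I_j}\big(f(X_t)-f(X_{t-})\big)\,\Xi_t(X_0,X_{t-},X_t,X_h).
\]
Put $\ell(u)=\min(1,|u|/\delta)$, so that $\int\ell\,d\mu\le C\delta^{-\alpha}$.
Then $|f(X_t)-f(X_{t-})|\le Cw_t$, where
\[
w_t=\ell(Z_t-Z_{t-})\,1\{X_{t-}\in B\text{ or }X_t\in B\}.
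\]
Write $\mathbf E=\int dx\,\E_x$. The inequalities of Jensen and H\"older give
\[
\Big\|\int_{I_j}\Gamma_t\,dt\Big\|_a^2
\le C\,\mathbf E\Big(\sum_{I_j}w_t|\Xi_t|\Big)^2
\le C\Big(\mathbf E\Big(\sum_{I_j}w_t\Big)^3\Big)^{1/2}
\Big(\mathbf E\sum_{I_j}w_t\Xi_t^4\Big)^{1/2}.
\]
By the Mecke formula and \eqref{four}, the last expectation is at most
$C\delta^d2^{j-4j/\alpha}$.

To bound the other one, put $Y=\sum_{I_j}\ell(Z_t-Z_{t-})$. This variable does
not depend on $x$. Its cumulants are at most $|I_j|\int\ell\,d\mu\le C2^j$. For
a fixed noise path and a fixed $t$, the set of starting points with
$X_{t-}\in B$ or $X_t\in B$ has measure at most $C\delta^d$. Hence
\[
\mathbf E\Big(\sum_{I_j}w_t\Big)^3\le\mathbf E\Big(Y^2\sum_{I_j}w_t\Big)
\le C\delta^d\,\E Y^3\le C\delta^d2^{3j}.
\]
Altogether, $\|\int_{I_j}\Gamma_t\,dt\|_a\le C\delta^{d/2}2^{j(1-1/\alpha)}$.
This is summable in $j$, because $\alpha<1$.
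\end{proof}

We now construct the alternatives. Choose $a_0\in\cA$ with
$\|a_0-a_*\|_{C^s}\le R/2$ such that $a_0-c_0$ does not vanish on some closed
ball in $K$. Take $\delta$ from \eqref{delta}. In that ball place
$M\asymp\delta^{-d}$ disjoint balls of radius $\delta$ with centres $z_j$, and
put $e_j=a_0(z_j)-c_0$. Fix a non-zero smooth function $\chi$ supported in the
unit ball. Let $F=\nabla\chi$ for \eqref{r1}, and
$F=(\partial_2\chi,-\partial_1\chi,0,\dots,0)$ for \eqref{r2}. Put
\[
b_j(z)=\eps\delta^s\big((e_j\cdot\nabla)^3F\big)\Big(\frac{z-z_j}\delta\Big),
\qquad a_\theta=a_0+\sum_{j=1}^M\theta_jb_j,\quad\theta\in[0,1]^M .
\]
For a small fixed $\eps$ all the $a_\theta$ belong to $\cA$, and
$|a_\theta-c_0-e_j|\le C\delta$ on the $j$-th ball. The fields $b_j$ are
orthogonal, and $\|b_j\|_2^2\ge c\eps^2\delta^{2s+d}$. In the first case
$\Pi b_j=b_j$, and in the second $\dv b_j=0$.

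Write \eqref{duh} in terms of densities for two values of $\theta_j$, and
integrate by parts for $t>h/2$. By Lemma \ref{ldens} we can pass to the limit in
the difference quotient. So $p_h(x,y)$ has the bounded derivative
\begin{align*}
\dot p(x,y):=\partial_{\theta_j}p_h(x,y)
&=\int_0^{h/2}\big\la p_t(x,\cdot),\,b_j\cdot\nabla p_{h-t}(\cdot,y)\big\ra\,dt\\
&\quad-\int_{h/2}^h\big\la\dv(b_jp_t(x,\cdot)),\,p_{h-t}(\cdot,y)\big\ra\,dt .
\end{align*}
This formula shows that $\int\dot p\,dy=0$. With the Cauchy inequality and
\eqref{score} it gives $\sup_x\int\dot p^2/p_h\,dy\le C\|b_j\|_{C^1}^2\le
C\eps^2$.

The components of $b_j$ have the form $\eps\delta^s\vartheta_3$, and $\dv b_j$
has the form $\eps\delta^{s-1}\vartheta_3$. By Lemma \ref{losc},
$\|\dot p\|_{a_\theta}$ is at most $C\eps\delta^{s+\gamma-1+d/2}$ in the first
case and $C\eps\delta^{s+\gamma+d/2}$ in the second. In view of \eqref{delta},
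$n\|\dot p\|_{a_\theta}^2\le C\eps^2$ in both cases.

The derivative in $\theta_j$ of the log-likelihood of the sample is the sum of
the martingale differences $(\dot p/p_h)(X_{h(i-1)},X_{hi})$, $i\le n$. For
$i\ge2$ the density of $X_{h(i-1)}$ is at most $\sup p_h\le C$. So the second
moment of this sum is at most
\[
C\eps^2+Cn\|\dot p\|_{a_\theta}^2\le C\eps^2 .
\]
Integrate over $\theta_j\in[0,1]$. For any two adjacent vertices of $[0,1]^M$,
the total variation distance between the laws of the sample is then at most
$C\eps$, which is less than $1/2$ for small $\eps$. By Assouad's lemma
\cite[Theorem 2.12]{Ts}, every estimator of a vertex misses at least $M/4$
coordinates in expectation, for some true vertex. Projecting $\hat a-a_0$ on the
orthogonal fields $b_j$, we conclude that the maximal risk is at least
\[
cM\min_j\|b_j\|_2^2\ge c'\delta^{2s}.
\]
Together with \eqref{delta}, this gives the lower bounds in \eqref{r1} and
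\eqref{r2}. \qed

\end{document}
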